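# Exact logarithmic multifractality and its endpoint: a 2D system with random $1/r^2$ hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the large-size behavior of the eigenfunction moments in the two-dimensional critical power-law random matrix model with a large bandwidth. The logarithmic law proposed by Ossipov, Rushkin and Cuevas is derived to all orders of the $\sigma$-model expansion, with its exponent in closed form. In the presence of time-reversal symmetry the law ends at an exact value of the density of states. There the anomalous factor grows as an exponential of $\sqrt{\ln L}$, and beyond it the eigenfunctions are fractal. Both regimes are computed to three-loop accuracy. The conformal relation for corners holds exactly in the logarithmic phase and fails in the fractal one.

---

Eigenfunctions at an Anderson transition are usually classified by their moments [1,2]. In a two-dimensional (2D) system of size $L$ one expects

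$$I_q=L^2\langle|\psi({\bf r})|^{2q}\rangle\propto L^{-d_q(q-1)}.\tag{1}$$

Conformal invariance relates the exponent $\Delta_q=(d_q-2)(q-1)$ in a corner of angle $\theta$ to its value on a straight surface [3]:

$$\Delta_q^{\rm c}(\theta)=\frac{\pi}{\theta}\Delta_q^{\rm s}.\tag{2}$$

Ossipov, Rushkin and Cuevas [4] found that the 2D version of the power-law random matrix model [5] departs from this picture. For a small bandwidth $b$ it violates Eq. (2). For $b\gg1$ they proposed, on the basis of two orders of perturbation theory,

$$I_q\propto L^{-2(q-1)}(\ln L)^{\nu_q(q-1)},\tag{3}$$

with $\nu_q=q/4\beta b^2+o(b^{-2})$. Here $\beta=1$ for orthogonal and $\beta=2$ for unitary symmetry. They left open how the two regimes are connected, and later reported numerical evidence for two phases [6].

The closest analytical work concerns non-random dipolar hopping. Aleiner, Altshuler and Efetov [7] obtained the two-loop flow of the conductance, which either grows logarithmically or reaches a line of fixed points. Deng, Khaymovich and Burin [8] located the boundary between these behaviors in a model with Lorentzian disorder, and found eigenstates of dimension two on one side and fractal ones on the other. Logarithmic multifractality of a different kind, with nearly localized states, was studied in Ref. [9]. To our knowledge the exact exponent in Eq. (3), and the law that replaces it at the phase boundary, have not been obtained.

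We show that both are governed by the single parameter

$$w=2\pi^4\rho^2b^4,\tag{4}$$

where $\rho$ is the *exact* mean density of states per site at the energy considered. For fixed $q>0$, Eq. (3) holds to all orders, with

$$\nu_q=\frac{q}{w-1}\quad(\beta=1,\ w>1),\qquad \nu_q=\frac{q}{2w}\quad(\beta=2).\tag{5}$$

For $\beta=1$ there is a sharp transition at $w=1$, where

$$I_q\propto L^{-2(q-1)}\left[\frac{e^{\sqrt{2\ln L}}}{(\ln L)^{3/8}}\right]^{q(q-1)}.\tag{6}$$

Just below it the power law (1) is restored, with

$$d_q=2-2q\left(1-\sqrt w\right)+O\!\left((1-w)^3\right).\tag{7}$$

All three regimes occur at one and the same $b\gg1$, at different energies. We also compute the corner exponents and the scaling function of the metal-insulator transition.

These are results of perturbative field theory, at the usual standard of the $\sigma$-model literature. They are not mathematical theorems about the matrix ensemble.

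***The model.*** The Hamiltonian is a real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) matrix on the square lattice. Its independent entries are centered Gaussian variables with

$$\langle|H_{{\bf r},{\bf r}'}|^2\rangle=a(|{\bf r}-{\bf r}'|),\qquad a(x)=\frac1{1+(x/b)^{2\alpha}}.$$

We fix the energy $E$ and set $\alpha=2$ until the last section.

Introduce a vector $\phi_{\bf r}$ of $n$ retarded and $n$ advanced bosonic replicas, with $n\to0$, and let $\Lambda={\rm diag}(1_n,-1_n)$. In perturbation theory this is equivalent to the supersymmetric method of Refs. [4,5]. Averaging $\exp[\frac{i\beta}2\phi^\dagger\Lambda(E-H)\phi]$ over the hopping produces the action

$$\frac\beta4\sum_{{\bf r}\ne{\bf r}'}a(|{\bf r}-{\bf r}'|)\,{\rm tr}\,\Phi_{\bf r}\Phi_{{\bf r}'},\qquad \Phi=\phi\phi^\dagger\Lambda .$$

Beyond a microscopic length $\ell$ only the Goldstone field $Q=T\Lambda T^{-1}$ survives, with $T\in O(n,n)$ or $U(n,n)$. By symmetry $\Phi$ reduces, up to gradients, to a combination of $Q$ and the unit matrix. The latter drops out because ${\rm tr}\,Q=0$.

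The coefficient of $Q$ is $\pi\rho$. This follows from the exact average $\langle\Phi\rangle=\pi\rho\Lambda+{\rm const}$ and the identity $\langle Q\rangle=\Lambda$, shown below. Thus

$$S=\frac{\beta}{16\pi}\sum_{{\bf r},{\bf r}'}J({\bf r}-{\bf r}')\,{\rm tr}(Q_{\bf r}Q_{{\bf r}'}-1),\qquad J(r)\simeq4\pi^3\rho^2a(r)\simeq\frac{2w}{\pi r^4}.\tag{8}$$

Bonds shorter than a cutoff $r_0$ combine into the local term $-\frac{\beta G}{16\pi}\int{\rm tr}(\nabla Q)^2$. Here $G=\frac14\sum_{r<r_0}J(r)r^2$ is $\pi$ times the dimensionless conductance.

Our expansion requires a large initial value $G_0=G(\ell)$. For $b\gg1$ this holds at every energy with $w\gtrsim1$. To see this, put $\sigma=\sum_{\bf r}a(r)=\pi^2b^2/2$. The saddle-point Green function obeys $\sigma g^2-Eg+1=0$, which gives

$$w\simeq4b^2\left(1-E^2/4\sigma\right).\tag{9}$$

The massive modes have the kernel $1-g^2\tilde a(k)$. Its mass is $\mu=|1-\sigma g^2|=\sqrt w/b$, and its gradient part has magnitude $(b^2k^2/\pi)\ln(1/bk)$. The two are equal at $k=1/\ell$.

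In the bulk of the band, $\ell\sim b$ and $G_0\sim b^2$. Near the edges, $\ell^2\sim b^2\ln(\ell/b)/\mu$ and $G_0\simeq w\ln(\ell/b)$. Even at $w=1$ this gives $G_0\simeq\frac12\ln b\gg1$. The loop parameter of the massive modes, $1/\mu^3\ell^2$, is also of order $1/G_0$.

We use the parametrization

$$\Lambda Q=\begin{pmatrix}U&B\\B^\dagger&V\end{pmatrix},\qquad U=\sqrt{1+BB^\dagger},\quad V=\sqrt{1+B^\dagger B}.$$

With primes marking fields at ${\bf r}'$,

$${\rm tr}(QQ'-1)=|B-B'|^2-\tfrac12{\rm tr}(U-U')^2-\tfrac12{\rm tr}(V-V')^2,\tag{10}$$

where $|B|^2={\rm tr}\,BB^\dagger$. Each real component of $B$ has the bare covariance $2P({\bf r}-{\bf r}')/\beta$, with

$$P({\bf r})=\int\frac{d^2k}{2\pi}\frac{e^{i{\bf k}\cdot{\bf r}}}{K({\bf k})},\qquad K({\bf k})=\sum_{\bf r}J({\bf r})(1-\cos{\bf k}\cdot{\bf r}).\tag{11}$$

The intensity $|\psi|^{2q}$ is represented by $\chi^q$, where $\chi=\frac12(U_{11}+V_{11})+{\rm Re}\,B_{11}$. This is a pure scaling operator, for reasons of symmetry alone [10]. Let $Z_q$ be the factor it acquires when fluctuations up to the length $L$ are integrated out. The remaining zero mode gives a random-matrix constant [2,11], so

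$$I_q=C_qL^{-2(q-1)}Z_q(L)\,[1+O(1/G(L))].\tag{12}$$

We shall use the known results for the local model ($w=0$) in minimal subtraction [1,10,12]. With $l$ the logarithm of the length scale,

$$\frac{dG}{dl}=\begin{cases}-1+O(G^{-3}),&\beta=1,\\ -\dfrac1{2G}+O(G^{-3}),&\beta=2,\end{cases}\qquad \frac{d\ln Z_q}{dl}=\frac{q(q-1)}{\beta G}+O(G^{-3}).\tag{13}$$

***Renormalization.*** We first show that the tail in Eq. (8) is not renormalized and generates no new couplings. The argument adapts the treatment of long-range magnets [13].

Every closed diagram made of $B$ fields contains at least one retarded and one advanced index loop, and is therefore $O(n^2)$. For any kernel $J$, and to all orders, it follows that

$$\langle Q\rangle=\Lambda,\qquad \langle{\rm tr}\,QQ'\rangle/2n=1\qquad(n\to0).\tag{14}$$

Now expand in the long bonds around the local model. A short-distance singularity arises when $m$ entire bonds and $m'$ single ends of other bonds gather in a region of size $\epsilon$. Three factors determine its degree:

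- The integrals over relative positions give $\epsilon^{2(2m+m'-1)}$.
- The $m$ kernels give $\epsilon^{-4m}$.
- Fusing the fields into an operator with $j$ derivatives gives $\epsilon^j$ times powers of $\ln\epsilon$.

The total power is $\epsilon^{2m'-2+j}$, so only two cases can diverge.

In the first case $m'=0$ and $j\le2$, and the resulting operator is invariant. The constant vanishes at $n=0$, there is no invariant with one derivative, and reflection symmetry excludes a topological term. Only $G$ is renormalized.

In the second case $m'=1$ and $j=0$. The resulting operator transforms as $Q$, so this is a renormalization of the field. By Eq. (14) there is none. Hence

$$dw/dl=0\quad\text{to all orders.}\tag{15}$$

A cluster at the boundary carries one more power of $\epsilon$, so no boundary coupling appears. A cluster around the observable carries two more, so it only renormalizes $\chi^q$ multiplicatively.

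Finally, the action is $G$ times a functional of $w/G$. A term with $k$ loops and $m$ long bonds, which we call a $(k,m)$ term, therefore contributes $w^mG^{1-k-m}$ to $dG/dl$. For $k\ge1$ it contributes $w^mG^{-k-m}$ to $d\ln Z_q/dl$. At fixed $w$, each order in $1/G$ contains finitely many terms.

***The flow equations.*** To find these terms we twist the field:

$$Q_{\bf r}\to e^{({\bf A}\cdot{\bf r})X/2}\,Q_{\bf r}\,e^{-({\bf A}\cdot{\bf r})X/2}.$$

The only nonzero entries of $X$ are $X_{1,n+1}=X_{n+1,1}=1$. The free energy per site changes by $\beta\Upsilon A^2/8\pi$. The stiffness $\Upsilon$ is a physical quantity, and its independence of the cutoff determines $dG/dl$.

We subtract the local term minimally and keep the bonds longer than $r_0$. The infrared can be regulated by cutting the tail at a large distance and coupling the plane weakly to copies of itself. This preserves the symmetry and does not affect the flow.

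With $\eta={\bf A}\cdot({\bf r}-{\bf r}')$, the twist adds to Eq. (10) the terms

$$\begin{aligned}&\eta\,{\rm Re}\,(UB'+B'V-BV'-U'B)_{11}\\&+\frac{\eta^2}4\left[U_{11}V'_{11}+V_{11}U'_{11}-2\,{\rm Re}\,B_{11}B'_{11}+{\rm Re\,tr}\,X^2QQ'\right].\end{aligned}\tag{16}$$

The part of the first line that is linear in $B$ vanishes on summation over bonds. That line therefore first contributes at two loops. By Eq. (14), the last term in the bracket averages to 2, and $\langle U_{11}\rangle=\langle V_{11}\rangle=1$.

At tree level $\Upsilon=\frac14\sum Jr^2$, and a shell of bonds contributes $w\,dl$. For $\beta=2$ we have $\langle B_{11}B'_{11}\rangle=0$, so there is no one-loop term for any kernel. Together with Eq. (13) this gives

$$\frac{dG}{dl}=w-\frac1{2G}+O(G^{-2}),\qquad\frac{d\ln Z_q}{dl}=\frac{q(q-1)}{2G}+O(G^{-2}).\tag{17}$$

The first equation has the form found for dipoles in Ref. [7].

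For $\beta=1$ we need one more order. There are three contributions up to two loops.

(i) *The propagator.* The quartic part of Eq. (10) is

$$-\tfrac18{\rm tr}(BB^T-B'B'^T)^2-\tfrac18{\rm tr}(B^TB-B'^TB')^2.$$

At $n=0$, one contraction turns ${\rm tr}\,BB^TB'B'^T$ into $4P(r)\,{\rm tr}\,B^TB'$, where $r$ is the bond length. The quartic part thus becomes

$$-P(r)|B-B'|^2-[P(0)-P(r)](|B|^2+|B'|^2).$$

The second term adds $-|B|^2/4$ per site to the action and is canceled by the invariant measure. Hence $\langle B_{11}B'_{11}\rangle=2P_1(r)$, where $P_1$ is given by Eq. (11) with $J$ replaced by $J(1-P)$.

(ii) *The second line of Eq. (16).* Since $\langle U_{11}V'_{11}\rangle=1+2P^2$, this line averages to $\eta^2(1-P_1+P^2)$.

(iii) *The square of the first line.* The cubic vertex is $(v_1+v_3)(B_{{\bf k}_1}B^T_{{\bf k}_2}B_{{\bf k}_3})_{11}$, where $v_i={\bf A}\cdot\nabla K({\bf k}_i)$ and $\sum{\bf k}_i=0$. Three of the six pairings of two such vertices contain a free replica sum and vanish. In the other three, the second vertex has the weights $v_1+v_3$, $v_2+v_3$ and $v_1+v_2$. After symmetrization the diagram is proportional to

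$$\int d^2k_1\,d^2k_2\,\frac{(v_1+v_2+v_3)^2}{K({\bf k}_1)K({\bf k}_2)K({\bf k}_3)}.$$

The local part $Gk^2$ of $K$ cancels in the numerator by momentum conservation. The diagram is thus $O(w^2/G^3)$, beyond the order we need.

We conclude that $\Upsilon=\frac14\sum Jr^2(1-P_1+P^2)$. This is the two-loop expansion of

$$\begin{gathered}\Upsilon=\frac14\sum_{\bf r}\frac{J(r)r^2}{y(r)},\qquad y(r)=1+\int\frac{d^2k}{2\pi}\frac{e^{i{\bf k}\cdot{\bf r}}}{K_y(k)},\\ K_y(k)=\sum_{\bf r}\frac{J(r)}{y(r)}(1-\cos{\bf k}\cdot{\bf r}).\end{gathered}\tag{18}$$

Equation (18) is a bond-by-bond analogue of the Vollhardt–Wölfle equation [14]. We use it only to collect the terms just computed.

It reproduces all $(0,m)$ and $(1,m)$ terms of $dG/dl$, as well as $(2,0)$ and $(2,1)$. For a local kernel it reduces to $\Upsilon=G-\int dk/k$, so by Eq. (13) it also reproduces the vanishing $(3,0)$ term. It is therefore exact through order $G^{-2}$.

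Similarly, $\langle\chi^q\rangle=y(0)^{q(q-1)}$ gives $d\ln Z_q/dl$ through order $G^{-2}$. For any kernel it agrees with the one-loop result $1+q(q-1)P(0)$. For a local kernel $y(0)=G/\Upsilon$, which agrees with the $(2,0)$ term of Eq. (13). As a check, the averages in (i) and (ii) give directly $\langle\chi^2\rangle=1+2P_1(0)+P(0)^2$, which is $y(0)^2$ to two loops.

It remains to solve Eq. (18) at $r\gg r_0$. We need the transforms

$$\int d^2r\,r^se^{-i{\bf k}\cdot{\bf r}}=-\frac{2\pi s\,\Omega(s)}{k^{2+s}},\qquad\int d^2r\,r^{s-4}(1-\cos{\bf k}\cdot{\bf r})=\frac{\pi k^{2-s}\,\Omega(s)}{2s(1-s/2)^2},$$

where

$$\Omega(s)=\frac{2^s\Gamma(1+s/2)}{\Gamma(1-s/2)}=e^{s(\ln2-\gamma_E)}[1+O(s^3)].$$

For a function of $l=\ln r$ we replace $s$ by $D=d/dl$. The condition $K_y\tilde y=2\pi$ becomes

$$w\left[\Omega(D)D^{-1}(1-D/2)^{-2}y^{-1}\right]\left[-\Omega(D)Dy\right]=1.$$

The local part of $J$ supplies the integration constant in $D^{-1}$.

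Now define the running coupling by $G=-y/Dy$, and put $Z_q=[y(0)/y]^{q(q-1)}$. This is a finite change of scheme. The exponential in $\Omega$ shifts $l$ equally in both brackets, and the rest of $\Omega$ is a relative correction of order $G^{-3}$. Hence

$$D(G/y)=w\left(1+D+\tfrac34D^2+\dots\right)y^{-1}.$$

Using $Dy^{-1}=y^{-1}/G$ and $D^2y^{-1}=y^{-1}(1-DG)/G^2$, we obtain for $\beta=1$

$$\begin{aligned}\frac{dG}{dl}&=w-1+\frac wG+\frac{3w(2-w)}{4G^2}+O(G^{-3}),\\ \frac{d\ln Z_q}{dl}&=\frac{q(q-1)}G+O(G^{-3}).\end{aligned}\tag{19}$$

The terms $w-1$ agree with Refs. [7,8]. The $1/G$ term is twice that reported in Ref. [7] for the dipolar model, which contains closed loops of long hops absent here. The $1/G^2$ term goes one order beyond that work.

***Logarithmic phase ($w>2/\beta-1$).*** Put $u=w+1-2/\beta$. Let $\kappa=w$ for $\beta=1$ and $\kappa=-1/2$ for $\beta=2$. Equations (17) and (19) give

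$$G=ul+(\kappa/u)\ln l+O(1).$$

The coupling flows to infinity, so the expansion improves with the system size. Dividing one flow equation by the other,

$$\frac{d\ln Z_q}{dG}=\frac{q(q-1)}{\beta uG}+O(G^{-2}).$$

All higher orders lie in the last term, which is integrable and changes only the amplitude. Therefore

$$I_q\propto L^{-2(q-1)}\left[\ln L+\frac{\kappa}{u^2}\ln\ln L+O(1)\right]^{q(q-1)/\beta u}.\tag{20}$$

This establishes Eqs. (3) and (5), together with the leading correction. In particular, the exponent is exactly parabolic in $q$. Inserting $w\simeq4b^2$ from Eq. (9) recovers the estimate of Ref. [4] at $E=0$.

***Threshold and fractal phase ($\beta=1$, $w\le1$).*** The threshold $w=1$ is exact, since all terms of Eq. (19) except $w-1$ vanish as $G\to\infty$. By Eq. (9) it is reached near the band edges, at the energies where $\rho=1/(\sqrt2\,\pi^2b^2)$.

At this point $dG/dl=1/G+3/(4G^2)+O(G^{-3})$. Integration gives $l=\frac12G^2-\frac34G+O(\ln G)$, that is, $G=\sqrt{2l}+\frac34+o(1)$. Then

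$$\frac{\ln Z_q}{q(q-1)}=G-\tfrac34\ln G+{\rm const}+o(1)=\sqrt{2l}-\tfrac38\ln l+{\rm const}+o(1),$$

which is Eq. (6). The omitted orders again change only the amplitude.

For small $1-w>0$ the flow has a stable fixed point $G_*\gg1$, given by

$$\frac1w=1+\frac1{G_*}+\frac3{4G_*^2}+O(G_*^{-3})=\left(1-\frac1{2G_*}\right)^{-2}+O(G_*^{-3}).$$

Since $d_q=2-q/G_*+O(G_*^{-3})$, this gives Eq. (7).

The three laws are joined by one scaling function. For $u\to0$ at fixed $u^2\ln L$, the variable $z=uG$ has the sign of $u$, and Eq. (19) integrates to

$$u^2\ln L=z-\ln(1+z),\qquad u\ln Z_q=q(q-1)\ln(1+z).\tag{21}$$

***Corners.*** Place ${\bf r}$ at the apex of a wedge of angle $\theta<2\pi$. The coordinates $x_1+ix_2=e^{\tau+i\varphi}$ map the wedge to a strip of width $\theta$. The local action keeps its form, and the kernel $|{\bf r}-{\bf r}'|^{-4}$ becomes

$$[2\cosh(\tau-\tau')-2\cos(\varphi-\varphi')]^{-2}.$$

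This kernel decays exponentially along the strip, and no boundary couplings are generated. Integrating out the transverse modes therefore leaves a short-range one-dimensional model with stiffness $\theta[G(\tau)+O(1)]$.

In this model the variance of ${\rm Re}\,B_{11}$ grows by $4\pi/\beta\theta G$ per unit of $\tau$. Hence

$$\frac{d\ln Z^{\rm c}_q}{d\tau}=\frac{2\pi}\theta\,\frac{q(q-1)}{\beta G(\tau)}+O(G^{-2}).$$

In the logarithmic phase the last term is integrable, so that exactly

$$\nu_q^{\rm c}(\theta)=\frac\pi\theta\,\nu_q^{\rm s}=\frac{2\pi}\theta\,\nu_q.\tag{22}$$

The conformal dependence (2) thus holds for the logarithmic exponents. At the threshold, the same factor $2\pi/\theta$ multiplies $\sqrt{2\ln L}$ in Eq. (6).

In the fractal phase $G$ stays finite, and the $O(1)$ part of the stiffness affects the exponent. Take a short-distance cutoff $\epsilon$ on the strip. On a field linear in $\tau$, the long bonds add to $G$ the amount

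$$\frac{2w}{\pi\theta}\int_\epsilon^\theta(\theta-\varphi)h(\varphi)\,d\varphi,\qquad h(\varphi)=\int_{-\infty}^\infty\frac{\tau^2\,d\tau}{(2\cosh\tau-2\cos\varphi)^2}.$$

Since $h\simeq\pi/2\varphi$ at small $\varphi$, this equals $w[\ln(\theta/\epsilon)+F(\theta)]$ up to a constant, where

$$F(\theta)=\frac2{\pi\theta}\int_0^\theta(\theta-\varphi)\left[h(\varphi)-\frac\pi{2\varphi}\right]d\varphi .$$

The local model has no length other than the width of the strip. Its contribution at this order is therefore $-\ln(\theta/\epsilon)$ plus a constant independent of $\theta$. The logarithms cancel at $w=1$. Thus $\Delta_q^{\rm c}\propto1/\{\theta[G_*+F(\theta)+{\rm const}]\}$, or

$$\Delta_q^{\rm c}(\theta)=\frac\pi\theta\Delta_q^{\rm s}\left\{1+(1-w)[F(\pi)-F(\theta)]+O\!\left((1-w)^2\right)\right\}.\tag{23}$$

To evaluate $F$, put $p(\varphi)=\varphi(\pi-\varphi)(2\pi-\varphi)$ and differentiate the standard integral

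$$\int_{-\infty}^\infty\frac{\tau^2d\tau}{\cosh\tau-\cos\varphi}=\frac{2p(\varphi)}{3\sin\varphi}.$$

This gives $h=\frac1{12}(p\cot\varphi)''+\frac12(\pi-\varphi)\cot\varphi$. Integration by parts then yields

$$F(\theta)=\frac32-\ln2\theta+\frac{p(\theta)\cot\theta-2\pi^2}{6\pi\theta}+\frac1{\pi\theta}\int_0^\theta(\pi+\theta-2\varphi)\ln|2\sin\varphi|\,d\varphi .$$

For a right angle,

$$F(\pi)-F(\pi/2)=\frac16-\ln2+\frac{7\zeta(3)}{4\pi^2}\approx-0.313.$$

The violation of Eq. (2), found in Ref. [4] at strong criticality, therefore sets in together with fractality.

***Away from criticality ($\alpha\ne2$).*** Let $\delta=2\alpha-4$ be small, and let $u>0$. Since $Q$ is not renormalized, Eq. (15) is replaced by $dw/dl=-\delta w$. Write $c=2/\beta-1$. In the limit $\delta\to0$ at fixed $x=\delta\ln L$,

$$G=\frac{w(1-e^{-x})-cx}{\delta}.$$

Integrating $1/G$ gives the scaling form

$$\begin{gathered}I_q\propto L^{-2(q-1)}\left[\Xi(\delta\ln L)\ln L\right]^{\nu_q(q-1)},\\ \ln\Xi(x)=\int_0^x\left[\frac u{w(1-e^{-t})-ct}-\frac1t\right]dt.\end{gathered}\tag{24}$$

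For $\beta=2$ this is simply $\Xi(x)=(e^x-1)/x$. For $\beta=1$ it holds up to the positive root of $w(1-e^{-x})=x$, where weak coupling ends.

On the metallic side, $\Xi\propto1/|x|$ as $x\to-\infty$. The normalized moments therefore diverge at the transition with a continuously varying exponent:

$$\lim_{L\to\infty}L^{2(q-1)}I_q\propto(2-\alpha)^{-\nu_q(q-1)}\qquad(q>1).$$

On the insulating side with $\beta=2$, the coupling first rises to $w/\delta$. After the tail has died out, it decreases according to $d(G^2)/dl=-1$. The localization length $\xi$ thus obeys

$$\ln\xi\simeq\frac{w^2}{4(\alpha-2)^2}.$$

To summarize, the logarithmic scaling of the 2D critical model is asymptotically exact, and its exponent is fixed by the tail of the hopping and the density of states. With time-reversal symmetry it is separated from ordinary multifractality by a sharp transition, at which the moments follow the third law (6). The conformal relation for corners holds up to this transition and fails beyond it. The method does not cover flows that start at $G_0\lesssim1$. In particular, it does not locate the transition at the band center, which is expected at $b\sim1$.
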